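\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Mg}{\mathscr{M}_g}
\newcommand{\Fg}{\mathscr{F}_g}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\onto}{\xrightarrow{\textnormal{\tiny onto}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Monotone Hopf-harmonics]{An Elementary Proof of the Existence and
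Uniqueness of Monotone Hopf-Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and Onninen proved that the boundary values of a finite energy
homeomorphism onto a Lipschitz Jordan domain are assumed by a monotone
solution of the Hopf-Laplace equation, which is locally Lipschitz and is a
harmonic diffeomorphism over the interior of the target. They proved
uniqueness when the target is somewhere convex. We give short proofs of these
results from classical tools, with no approximation by homeomorphisms. The
Lipschitz bound comes from the Cauchy-Pompeiu formula. Uniqueness comes from
completing two squares, and holds for every Lipschitz target.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ and $\Y$ be bounded Jordan domains in $\C$. We consider mappings
$h\colon\overline\X\to\overline\Y$ with prescribed boundary values and finite
Dirichlet energy
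\[
\E[h]=\int_\X\abs{Dh}^2=2\int_\X\big(\abs{h_z}^2+\abs{h_{\bar z}}^2\big).
\]
For convex $\Y$ the Rad\'o-Kneser-Choquet (RKC) theorem \cite[\S3.1]{Du} says
that the harmonic extension of a homeomorphism $\partial\X\onto\partial\Y$ is
a diffeomorphism of $\X$ onto $\Y$. For other targets the harmonic extension
may fold. Iwaniec and Onninen \cite{IO} proposed a substitute which may
squeeze but never folds. Recall that a continuous map
$h\colon\overline\X\onto\overline\Y$ is \emph{monotone} if all its fibers
$h^{-1}(w)$ are connected.

\begin{definition}
A \emph{monotone Hopf-harmonic} is a monotone map
$h\colon\overline\X\onto\overline\Y$ in $\W^{1,2}_{\rm loc}(\X,\C)$ that
solves the \emph{Hopf-Laplace equation}
\begin{equation}\label{eq:HL}
\frac{\partial}{\partial\bar z}\big(h_z\overline{h_{\bar z}}\big)=0
\end{equation}
in the sense of distributions.
\end{definition}

The main theorem of their paper \cite[Theorem 1.5]{IO} is the following. As
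in \cite{IO}, all given homeomorphisms preserve orientation.

\begin{theorem}[Existence]\label{thm:main}
Let $\Y$ be Lipschitz and let $g\colon\overline\X\onto\overline\Y$ be a
homeomorphism in $\W^{1,2}(\X,\C)$. There is a monotone Hopf-harmonic
$h\colon\overline\X\onto\overline\Y$ of finite energy with $h=g$ on
$\partial\X$. It is locally Lipschitz in $\X$ and restricts to a harmonic
diffeomorphism of $h^{-1}(\Y)$ onto $\Y$.
\end{theorem}

Its companion \cite[Theorem 1.8]{IO} states that $h$ is unique if $\Y$ is
\emph{somewhere convex}, meaning that some disk centered on $\partial\Y$
meets $\overline\Y$ in a convex set. Our proof has no use for that
hypothesis. Denote by $\Fg$ the class of all continuous maps
$H\colon\overline\X\to\overline\Y$ in $\W^{1,2}(\X,\C)$ with $H=g$ on
$\partial\X$, and by $\Mg$ the class of its monotone members.

\begin{theorem}[Uniqueness]\label{thm:unique}
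Let $\Y$ and $g$ be as in Theorem~\ref{thm:main}. If $h\in\Mg$ solves
\eqref{eq:HL}, then
\[
\E[h]<\E[H]\qquad\text{for every } H\in\Fg,\ H\ne h.
\]
In particular, $\Mg$ contains only one solution of \eqref{eq:HL}.
\end{theorem}

Together they give the following analogue of the RKC theorem, which is
\cite[Theorem 1.3]{IO} when $\Y$ is $\mathscr C^2$-smooth.

\begin{corollary}\label{cor}
Let $\Y$ be Lipschitz. If a homeomorphism $g\colon\partial\X\onto\partial\Y$
has a continuous extension in $\W^{1,2}(\X,\C)$, then it has exactly one
monotone Hopf-harmonic extension of finite energy.
\end{corollary}

The proofs in \cite{IO} call on several substantial results: the
approximation of monotone Sobolev maps by diffeomorphisms \cite{IOmono}, an
RKC theorem for non-Jordan domains \cite{IOsimply}, the Lipschitz regularity
theorem of Iwaniec, Kovalev and Onninen \cite{IKO}, an integral identity from
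\cite{IOHopf}, and the theorem that trajectories of an integrable quadratic
differential have distinct endpoints. None of them is used here, nor is any
lemma of \cite{IO}. The classical facts that we take for granted are listed
in \S\ref{sec:facts}.

As in \cite{IO}, the map $h$ is found by minimizing the energy in $\Mg$. Its
harmonicity in $h^{-1}(\Y)$ follows by harmonic replacement, a device taken
from \cite{IKKO,CIKO}. To see that the replacement is admissible we run
Kneser's level set argument directly on the monotone map. The Lipschitz bound
was obtained in \cite{CIKO} from a Bonnesen-type inequality and in
\cite{IKO}, for a wider class of solutions, from quasiregular mappings. In
the present setting a linear estimate is enough. The derivative $h_{\bar z}$
is locally bounded, as noted in \cite{CIKO}, and every point outside
$h^{-1}(\Y)$ is joined to $\partial\X$ by a fiber. A second point of that
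fiber cancels the logarithmic term in the Cauchy transform. No trajectories
enter the proof of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:unique} we construct from $h$ a conformal metric on
$\overline\Y$, in which no competitor can shorten the images of the
horizontal trajectories. The competitor is never inverted, which is why it
needs no approximation. The argument is modeled on the calibration of a
minimal graph. It belongs with the length-area method of Reich, Strebel and
Marden \cite{RS,MS} and with the free Lagrangians of \cite{IOfree}. The
closest earlier results are the minimality of $h$ in $\Mg$
\cite[Proposition 3.4]{IO}, among maps with nonnegative Jacobian \cite{KKO},
and under changes of the independent variable \cite{IODir}. To our knowledge,
minimality in $\Fg$ and uniqueness without somewhere convexity are new.

\section{Prerequisites}

All our statements are invariant under a conformal change of the variable in
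$\X$. By the theorems of Riemann and Carath\'eodory we may assume from now on
that $\X$ is the unit disk. We write
$J_H=\det DH=\abs{H_z}^2-\abs{H_{\bar z}}^2$.

\subsection{Classical facts}\label{sec:facts}
Besides basic Sobolev calculus and plane topology, we use the following.

\begin{enumerate}
\item[(A)] Under a monotone map, preimages of connected sets are connected
\cite[Ch.~VIII]{Wh}.

\item[(B)] (Dirichlet principle.) Let $\U$ be a bounded simply connected
domain and $f\in\mathscr C(\overline\U)\cap\W^{1,2}(\U)$. There is
$F\in\mathscr C(\overline\U)$, harmonic in $\U$ and equal to $f$ on
$\partial\U$. Moreover $F-f\in\W^{1,2}_0(\U)$, and $F$ has smaller energy
than $f$ unless $F=f$.

\item[(C)] The $\W^{1,2}$-homeomorphism $g$ obeys the change of variables
formula $\int_\X c(g)J_g=\int_\Y c$ for bounded Borel functions $c$
\cite[\S3.3]{AIM}.

\item[(D)] If $f\in\W^{1,2}(\X)$, then for almost every $a$ the maps
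$z\mapsto(f(a+rz)-f(a))/r$ converge to $Df(a)$ in $\W^{1,2}$ of the unit
disk as $r\to0$ \cite[\S\S1.7, 6.1]{EG}.

\item[(E)] The Lipschitz domain $\Y$ has $\abs{\partial\Y}=0$. Any
$w,w'\in\overline\Y$ are joined in $\overline\Y$ by a path of length at most
$C_\Y\abs{w-w'}$. Functions with bounded gradient in $\Y$ extend to Lipschitz
functions on $\overline\Y$. Every point of $\overline\Y$ has a relative
neighborhood that can be moved into $\Y$ by arbitrarily small translations.
\end{enumerate}

\subsection{Monotone Sobolev mappings}

\begin{lemma}\label{lem:hull}
If $H\in\Mg$ and $\U\subset\X$ is open, then $H(\U)$ lies in the convex hull
of $H(\partial\U)$.
\end{lemma}

\begin{proof}
Otherwise there are $z\in\U$ and a ray from $H(z)$ that misses
$H(\partial\U)$. Follow the ray until it first meets $\partial\Y$. The
preimage of this segment is connected by (A), contains $z$ and a point of
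$\partial\X$, and misses $\partial\U$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:jac}
For every $H\in\Fg$ and every bounded Borel function $c$,
\begin{equation}\label{eq:cov}
\int_\X c(H)\,J_H=\int_\Y c .
\end{equation}
If $H\in\Mg$, then $J_H\ge0$ a.e., and almost every point of $\{J_H>0\}$ is
the only point of its fiber.
\end{lemma}

\begin{proof}
A smooth real $c$ can be written as $\partial_1 b$. Then $c(H)J_H$ is the
Jacobian of the map $(b\circ H,\im H)$, so its integral depends only on the
boundary values of $H$, and (C) gives \eqref{eq:cov}. Both sides of
\eqref{eq:cov} integrate $c$ against a finite signed measure, so the formula
extends to Borel $c$.

Let $H\in\Mg$ and let $a$ be a point as in (D) with $J_H(a)\ne0$. A sequence
of the rescaled maps converges to $DH(a)$ uniformly on some circle about $0$.
Thus the fiber through $a$ misses arbitrarily small circles about $a$. Being
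connected, it equals $\{a\}$. For every compact set $K$ of such points,
\eqref{eq:cov} with the indicator function of $H(K)$ gives $\int_KJ_H\ge0$.
Hence $J_H\ge0$ a.e.
\end{proof}

\subsection{Holomorphic quadratic differentials}\label{sec:qd}
This subsection is needed only for Theorem~\ref{thm:unique}. Its content is
classical \cite{St}, and we include the short proofs.

Let $\varphi\not\equiv0$ be holomorphic in $\X$, with zero set $Z$. Off $Z$
there are \emph{natural coordinates}
$\zeta=\xi+i\eta=\int\sqrt\varphi\,\dd z$, determined up to sign and
translation. Their area element is
$\dd\mu=\dd\xi\,\dd\eta=\abs\varphi\,\dd x\,\dd y$. A \emph{horizontal
trajectory} is a maximal smooth curve $\gamma\colon I\to\X\setminus Z$ with
$\varphi(\gamma)\dot\gamma^2=1$. The \emph{vertical trajectories} are the
horizontal trajectories of $-\varphi$. Put
\[
\delta(a,b)=\inf_\sigma\int_\sigma\abs{\re(\sqrt\varphi\,\dd z)},
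\]
where $\sigma$ runs over piecewise smooth paths in $\X$ from $a$ to $b$. This
is a locally Lipschitz pseudometric on $\X$. In a natural coordinate
rectangle,
\begin{equation}\label{eq:local}
\delta(a,b)\le\abs{\xi(a)-\xi(b)}.
\end{equation}

\begin{lemma}\label{lem:height}
On a horizontal trajectory, $\delta(\gamma(t),\gamma(t'))=\abs{t-t'}$.
\end{lemma}

The proof uses the link between $\delta$ and WKB growth rates; see
\cite{KNPS} for this idea.

\begin{proof}
Let $a=\gamma(0)$ and $b=\gamma(L)$ with $L>0$. Clearly $\delta(a,b)\le L$.
Take any path $\sigma$ from $a$ to $b$. After a small perturbation it avoids
$Z$. As $\X$ is a disk, solutions of $f''=\lambda^2\varphi f$, $\lambda>0$,
are single-valued in $\X$. Along either path the functions
$v_\pm=f'\pm\lambda\sqrt\varphi\,f$ satisfy
\[
v_\pm'=\pm\lambda\sqrt\varphi\;v_\pm\pm\frac{\varphi'}{4\varphi}(v_+-v_-).
\]
Start at $a$ with the root for which $\sqrt\varphi\,\dot\gamma=1$, and choose
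$f$ so that $v_+(a)=1$, $v_-(a)=0$. Set $N=\abs{v_+}^2+\abs{v_-}^2$, which
does not depend on the choice of the root, and $Q=\abs{v_+}^2-\abs{v_-}^2$.
With $C$ independent of $\lambda$, integration along $\sigma$ gives
\[
\log N(b)\le2\lambda\int_\sigma\abs{\re(\sqrt\varphi\,\dd z)}+C .
\]
Along $\gamma$ we have $\dot Q\ge(2\lambda-C)N\ge(2\lambda-C)Q$ for large
$\lambda$, so $\log N(b)\ge\log Q(b)\ge(2\lambda-C)L$. Divide by $2\lambda$
and let $\lambda\to\infty$.
\end{proof}

In particular, trajectories are injective. We need two more consequences.

\smallskip
\emph{Ends.} Suppose that $\gamma$ clusters at $a\in\X$ at one end of $I$. By
Lemma~\ref{lem:height} that end of $I$ is finite. Each crossing of a fixed
small annulus about $a$ takes a definite time, so $\gamma$ converges to $a$,
and $a\in Z$ by maximality. Only finitely many trajectories end at $a$,
because near $a$ they follow the arcs on which the holomorphic function
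$(\int_a^z\sqrt\varphi)^2$ is positive. Thus all but countably many
horizontal trajectories leave every compact subset of $\X$ at both ends. The
same holds for vertical ones. Call such trajectories \emph{noncritical}.

\smallskip
\emph{Fubini's theorem.} Choose open vertical arcs $\beta_1,\beta_2,\dots$ so
that every horizontal trajectory meets one of them. Since $\delta$ vanishes
along $\beta_n$, no horizontal trajectory meets $\beta_n$ twice. Hence $\zeta$
continues along the trajectories through $\beta_n$ to an injective chart on
their union $\Sigma_n$, in which they are horizontal intervals. The Borel
sets $\Sigma_n\setminus\bigcup_{m<n}\Sigma_m$ consist of whole trajectories
and partition $\X\setminus Z$. So the ordinary Fubini theorem computes
$\mu$-integrals along horizontal trajectories, and a continuous Sobolev map
is locally absolutely continuous on almost all of them.

\section{Proof of Theorem~\ref{thm:main}}

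\subsection{Existence}
Let $H\in\Mg$, $a\in\overline\X$ and $0<\varepsilon<1$. Denote by $L(r)$ the
length of the image under $H$ of the arc $\X\cap\partial\D(a,r)$. By the
Cauchy-Schwarz inequality, $\int_0^1L(r)^2\,\dd r/r\le2\pi\E[H]$. This gives
the Courant-Lebesgue estimate
\[
L(r)^2\le\frac{4\pi\,\E[H]}{\log(1/\varepsilon)}
\qquad\text{for some } r\in(\varepsilon,\sqrt\varepsilon).
\]
On the rest of the boundary of $\X\cap\D(a,r)$ we have $H=g$. By
Lemma~\ref{lem:hull}, subsets of $\Mg$ with bounded energy are therefore
equicontinuous on $\overline\X$. Since $g\in\Mg$, there is an
energy-minimizing sequence $H_j\in\Mg$ that converges uniformly, and weakly
in $\W^{1,2}$, to a surjection $h\in\Fg$.

The limit is monotone. Indeed, suppose that $h^{-1}(w)$ is covered by
disjoint open sets $O_1$ and $O_2$. If $V$ is a small connected neighborhood
of $w$ in $\overline\Y$ and $j$ is large, then
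$h^{-1}(w)\subset H_j^{-1}(V)\subset O_1\cup O_2$. The middle set is
connected, so the fiber lies in one of $O_1,O_2$.

By lower semicontinuity, $h$ minimizes $\E$ in $\Mg$. Put
\[
\varphi=4\,h_z\overline{h_{\bar z}}
=\abs{h_x}^2-\abs{h_y}^2-2i\langle h_x,h_y\rangle .
\]
For $\tau\in\mathscr C_0^\infty(\X,\C)$ and small real $t$ the map
$h\circ(\mathrm{id}+t\tau)$ belongs to $\Mg$. By a change of variables its
energy is $\E[h]+2t\re\int_\X\varphi\,\tau_{\bar z}+O(t^2)$. The linear term
must vanish, which is \eqref{eq:HL}. By Weyl's lemma, $\varphi$ is
holomorphic.

\subsection{Partial harmonicity}
Take an open disk $D\Subset\Y$ and let $\U=h^{-1}(D)\Subset\X$. By (A), both
$\U$ and $\overline\X\setminus\U$ are connected, so $\U$ is simply connected.
Also $h(\partial\U)=\partial D$. Let $H$ equal $h$ outside $\U$, and let it
be the harmonic extension (B) in $\U$. The strong maximum principle gives
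$H(\U)\subset D$.

We claim that $J_H\ne0$ in $\U$. If $J_H(a)=0$, there is a nonconstant real
affine function $\ell$ such that $v=\ell\circ H$ and $\nabla v$ vanish at
$a$. The line $\{\ell=0\}$ cuts $\partial D$ into two open arcs. Their
preimages $K_+$ and $K_-$ under $h$ are connected, and $\pm v>0$ on $K_\pm$.
By the maximum principle, every component of $\U\cap\{\pm v>0\}$ has a
boundary point in $K_\pm$. Hence $\U\cap\{\pm v>0\}$ lies in a single
component $V_\pm$ of the open set $\X\cap\{\pm v>0\}$.

On the other hand, $v$ is harmonic and nonconstant in $\U$, so
$v=\re\omega^m$ with $m\ge2$ in a conformal coordinate $\omega$ centered at
$a$. Leave $a$ along the bisectors of two positive sectors and join them
within $V_+$. This produces a Jordan curve in $V_+\cup\{a\}$ with a negative
sector on each side, contrary to the connectedness of $V_-$. The claim
follows.

Thus $H\colon\U\to D$ is a proper local diffeomorphism. It is a connected
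covering of a disk, hence a diffeomorphism. The fibers of $H$ over $D$ are
points, and its other fibers are those of $h$. So $H\in\Mg$, and (B) together
with the minimality of $h$ forces $h=H$. Since $D$ was arbitrary, $h$ is a
harmonic diffeomorphism of $\G=h^{-1}(\Y)$ onto $\Y$.

\subsection{Lipschitz regularity}
By Lemma~\ref{lem:jac} we have $J_h\ge0$ a.e., so
$4\abs{h_{\bar z}}^2\le\abs\varphi$. Formula \eqref{eq:cov} for the indicator
function of $\partial\Y$ shows that $J_h=0$, and hence
$\abs{Dh}^2=\abs\varphi$, a.e.\ in $\X\setminus\G$. It remains to bound $Dh$
on $\G\cap\{\abs z\le1-2d\}$ for each small $d>0$.

Fix a cutoff $\chi\in\mathscr C_0^\infty(\X)$ with $\chi=1$ on
$\{\abs z\le1-d\}$. For $a\in\overline\X\setminus\G$ let
$F=\chi\cdot(h-h(a))$, extended by zero to $\C$. Then
$\abs{F_{\bar z}}\le M$, with $M$ independent of $a$. Because
$h(a)\in\partial\Y$, the fiber through $a$ reaches $\partial\X$. So $F$
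vanishes on an unbounded connected set that contains $a$.

Given $z\ne a$, put $r=\abs{z-a}$ and choose a zero $b$ of $F$ with
$\abs{b-a}=2r$. Combine the Cauchy-Pompeiu formulas at $z$, $a$ and $b$.
Since $F(a)=F(b)=0$, partial fractions give
\[
F(z)=-\frac{(z-a)(z-b)}{\pi}\int_\C
\frac{F_{\bar\omega}(\omega)\,\dd A(\omega)}
{(\omega-z)(\omega-a)(\omega-b)} .
\]
(This is the familiar kernel of quasiconformal variations \cite{Ah}.) The
mutual distances of the three poles lie between $r$ and $3r$. By scaling, the
integral is at most $CM/r$ in modulus, where $C$ denotes an absolute
constant. Therefore
\begin{equation}\label{eq:lip}
\abs{h(z)-h(a)}\le CM\abs{z-a},
\qquad a\in\overline\X\setminus\G,\quad\abs z\le1-d .
\end{equation}

Now let $z\in\G$ with $\abs z\le1-2d$, let $a$ be a nearest point of
$\partial\G$, and put $r=\abs{z-a}$. The map $h$ is harmonic in $\D(z,r)$. If
$r\le d$, then $\abs{h-h(a)}\le2CMr$ in this disk by \eqref{eq:lip}, and the
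gradient estimate for harmonic functions gives $\abs{Dh(z)}\le C'M$. If
$r>d$, the same estimate gives $\abs{Dh(z)}\le C'\diam\Y/d$. This proves
Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:unique}}

\subsection{Setting and notation}
Now $h\in\Mg$ is an arbitrary solution of \eqref{eq:HL}. We assume neither
Lipschitz continuity nor partial harmonicity. The function
$\varphi=4h_z\overline{h_{\bar z}}$ is holomorphic and integrable. If
$\varphi\equiv0$, then $J_h\ge0$ makes $h$ holomorphic, and the theorem
follows from (B). So let $\varphi\not\equiv0$. We use the notation of
\S\ref{sec:qd}, noting that $\mu(\X)<\infty$, and write
$j_H=J_H/\abs\varphi$ for the Jacobian in natural coordinates. In these
coordinates $4h_\zeta\overline{h_{\bar\zeta}}=1$ and $j_h\ge0$. Equivalently,
\begin{equation}\label{eq:nat}
\abs{h_\xi}^2=\abs{h_\eta}^2+1,\qquad
j_h=\abs{h_\xi}\,\abs{h_\eta}\qquad\text{a.e.}
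\end{equation}

By Lemma~\ref{lem:jac} there is a $\sigma$-compact set $P$, of full measure
in $\{J_h>0\}$, on which $h$ is injective. The inverse $k\colon h(P)\to P$ is
Borel. By \eqref{eq:cov}, it is defined a.e.\ in $\Y$, and $h|_P$ and $k$
both preserve null sets. By \eqref{eq:nat},
\begin{equation}\label{eq:offP}
h_\eta=0\qquad\text{a.e.\ in }\X\setminus P .
\end{equation}
Note that a continuous Sobolev function with $v_\eta=0$ a.e.\ in an open set
is constant on every vertical arc in that set, since it is locally a function
of $\xi$ alone.

\subsection{A metric on the target}

\begin{lemma}\label{lem:metric}
There is a Borel function $s\colon\overline\Y\to[0,1]$ such that
$s(h)\abs{h_\xi}=1$ a.e.\ in $P$, and
\begin{equation}\label{eq:metric}
\delta(a,b)\le\int_\sigma s\,\abs{\dd w}
\end{equation}
for all $a,b\in\X$ and every absolutely continuous path $\sigma$ in
$\overline\Y$ from $h(a)$ to $h(b)$.
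\end{lemma}

\begin{proof}
Define $s=\abs{h_\xi}^{-1}\circ k\le1$ a.e.\ in $\Y$. Its values on a null
set will be fixed in Step~3. By \eqref{eq:nat} and \eqref{eq:offP},
$\abs{h_\eta}=s(h)j_h$ a.e.\ in $\X$, whatever these values are. Fix $p\in\X$
and let $u=\delta(p,\cdot)$. By \eqref{eq:local}, $u_\eta=0$ and
$\abs{u_\xi}\le1$ a.e.

\smallskip
\emph{Step 1. The function $U=u\circ k$ satisfies $\abs{\nabla U}\le s$.}
Preimages of compact subsets of $\Y$ are compact in $\X$, so $U$ is locally
bounded in $\Y$. For real $\psi\in\mathscr C_0^\infty(\Y)$, formula
\eqref{eq:cov} and integration by parts give
\begin{align*}
\int_\Y U\,\dd\psi\wedge\dd w
&=\int_\X u\,\dd(\psi\circ h)\wedge\dd h\\
&=-\int_\X\psi(h)\,\dd u\wedge\dd h
=-\int_\X\psi(h)\,u_\xi h_\eta\,\dd\mu .
\end{align*}
Here $\dd\psi\wedge\dd w=i\,\nabla\psi\,\dd A$, the gradient being read as a
complex number. Hence
\[
\Big\lvert\int_\Y U\,\nabla\psi\Big\rvert
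\le\int_\X\abs{\psi(h)}\,s(h)\,J_h=\int_\Y\abs\psi\,s .
\]
So the distributional gradient of $U$ is a function, and
$\abs{\nabla U}\le s\le1$ a.e. Using (E), we replace $U$ by its Lipschitz
representative on $\overline\Y$.

\smallskip
\emph{Step 2. $U\circ h=u$ everywhere in $\X$.}
(Vertical trajectories are used in a similar way in \cite{IO,KKO}.) The
continuous Sobolev function $v=U\circ h-u$ vanishes a.e.\ in $P$, so
$v_\eta=0$ a.e.\ in $P$. The same holds off $P$, by \eqref{eq:offP} and
because $U$ is Lipschitz. Thus $v$ is constant on vertical trajectories.

If the open set $\{v\ne0\}$ is nonempty, it therefore contains an entire
noncritical vertical trajectory $\beta$. This open set meets $P$ in a null
set, so $h$ is constant on $\beta$ by \eqref{eq:offP}. Since $h$ is injective
on $\partial\X$, both ends of $\beta$ converge to one and the same boundary
point. Then $\overline\beta$ is a Jordan curve, and $h$ is constant inside it
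by Lemma~\ref{lem:hull}. This contradicts $\varphi\not\equiv0$.

\smallskip
\emph{Step 3.} Let $p$ run over a countable dense subset of $\X$. Choose a
Borel null set containing $\partial\Y$, off which all the corresponding
functions $U$ are differentiable with $\abs{\nabla U}\le s\le1$. Put $s=1$ on
this null set. We claim that
\[
\abs{(U\circ\sigma)'(t)}\le s(\sigma(t))\,\abs{\sigma'(t)}
\qquad\text{for a.e.\ } t.
\]
Where $s(\sigma(t))<1$ this is the chain rule. Elsewhere it suffices to know
that the increment of $U$ along a short subarc of $\sigma$ is at most the
length of that subarc. This is seen by translating the subarc into $\Y$, as
in (E), and passing to the limit. Integrating and using Step~2, we obtain
$\abs{\delta(p,b)-\delta(p,a)}\le\int_\sigma s\,\abs{\dd w}$. Let $p\to a$.
\end{proof}

\subsection{The energy inequality}
Let $H\in\Fg$. Almost every horizontal trajectory $\gamma\colon I\to\X$ is
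noncritical, and $H$ is locally absolutely continuous on it. Take
$a=\gamma(t_1)$ and $b=\gamma(t_2)$ with $t_1<t_2$. Go from $h(a)$ to $H(a)$
by a path from (E), then follow $H\circ\gamma$, and then go from $H(b)$ to
$h(b)$. By \eqref{eq:metric},
\[
t_2-t_1\le\int_\gamma s(H)\abs{H_\xi}\,\dd t
+C_\Y\big(\abs{h(a)-H(a)}+\abs{h(b)-H(b)}\big).
\]
The last term tends to zero as $t_1,t_2$ approach the ends of $I$, because
$h=H$ on $\partial\X$. Fubini's theorem now yields
\begin{equation}\label{eq:length}
\int_\X s(H)\abs{H_\xi}\,\dd\mu\ge\mu(\X).
\end{equation}

Put $c=\sqrt{1-s^2}$. With $s$ and $c$ evaluated at $H$, we have the
pointwise identity
\begin{equation}\label{eq:squares}
\begin{gathered}
\abs{H_\xi}^2+\abs{H_\eta}^2=2c\,j_H+2s\abs{H_\xi}-1+R,\\
R=\big(s\abs{H_\xi}-1\big)^2+\big(c\abs{H_\xi}-\abs{H_\eta}\big)^2
+2c\big(\abs{H_\xi}\abs{H_\eta}-j_H\big).
\end{gathered}
\end{equation}
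The three terms of $R$ are nonnegative. Integrate with respect to $\mu$ and
apply \eqref{eq:cov} and \eqref{eq:length}:
\[
\E[H]\ge2\int_\Y c+\mu(\X)+\int_\X R\,\dd\mu .
\]
For $h$ itself, $c(h)=\abs{h_\eta}/\abs{h_\xi}$ a.e.\ in $P$. So
\eqref{eq:nat} and \eqref{eq:offP} give
$\abs{h_\xi}^2+\abs{h_\eta}^2=2c(h)j_h+1$ a.e.\ in $\X$, whence
$\E[h]=2\int_\Y c+\mu(\X)$. We conclude that
\begin{equation}\label{eq:gap}
\E[H]-\E[h]\ge\int_\X R\,\dd\mu\ge0 .
\end{equation}

\subsection{Uniqueness}
Suppose that $\E[H]=\E[h]$. Then $R=0$ a.e., so $s\abs{H_\xi}=1$ and
$\abs{H_\eta}=c\abs{H_\xi}$. Also $j_H=\abs{H_\xi}\abs{H_\eta}$, both sides
being zero where $c=0$. Thus $H$ satisfies \eqref{eq:nat} too, and
\[
4H_\zeta\overline{H_{\bar\zeta}}=1=4h_\zeta\overline{h_{\bar\zeta}},
\qquad\abs{H_\zeta}\ge\tfrac12,\quad\abs{h_\zeta}\ge\tfrac12 .
\]
As observed in \cite[\S4]{IKO}, the difference of two such solutions has
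nonnegative Jacobian:
\[
j_{h-H}=\abs{h_\zeta-H_\zeta}^2
\Big(1-\frac1{16\abs{h_\zeta}^2\abs{H_\zeta}^2}\Big)\ge0 .
\]
Its $\mu$-integral is zero, because $h-H\in\W_0^{1,2}(\X)$. So at almost
every point either $h_\zeta=H_\zeta$ or
$\abs{h_\zeta}=\abs{H_\zeta}=\frac12$. In the first case $Dh=DH$. In the
second case $j_h=j_H=0$, and hence $h_\eta=H_\eta=0$. Therefore
$(h-H)_\eta=0$ a.e., and $h-H$ is constant on each vertical trajectory. On
the noncritical ones the constant is zero, since they approach $\partial\X$.
Their union is dense, so $H=h$. This proves Theorem~\ref{thm:unique}. \qed

\subsection{Proof of Corollary~\ref{cor}}
It suffices to extend $g$ to a homeomorphism of finite energy, and we recall
the known argument \cite{KO}. There is an orientation-preserving bi-Lipschitz
map $\Psi\colon\C\onto\C$ that takes $\Y$ onto the unit disk \cite{Tu}. The
harmonic extension $F$ of $\Psi\circ g$ has finite energy by (B), and it is a
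homeomorphism of the closed disk by the classical RKC theorem. Apply
Theorems~\ref{thm:main} and~\ref{thm:unique} to $\Psi^{-1}\circ F$. \qed

\section{An Example}

The metric of Lemma~\ref{lem:metric} can be written down for a map taken from
\cite[Example 4.2]{IO}. Let $\X$ be the rectangle
$[0,T)\times(-\frac\pi2,\frac\pi2)$ together with the half-disk
$\{\abs z<\frac\pi2,\ x<0\}$. Let
$\Y=\{1<\abs w<\cosh T,\ \re w>0\}$ and
\[
h(x+iy)=\begin{cases}e^{iy}\cosh x,&x\ge0,\\ e^{iy},&x\le0.\end{cases}
\]
This map is monotone, is a homeomorphism between the boundaries, and squeezes
the half-disk onto the inner semicircle. Here $\varphi\equiv-1$, the
horizontal trajectories are the segments $x=\textnormal{const}$, and
\[
s(w)=\frac1{\abs w},\qquad c(w)=\sqrt{1-\abs w^{-2}} .
\]
Inequality \eqref{eq:metric} says that the length of a path in the metric
$\abs{\dd w}/\abs w$ is at least the increment of $\arg w$ along it. The
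weight $s$ reaches the value $1$ exactly on the concave arc where the
squeezing takes place.

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings},
Van Nostrand, 1966.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial
differential equations and quasiconformal mappings in the plane}, Princeton
University Press, 2009.

\bibitem{CIKO} J. Cristina, T. Iwaniec, L. V. Kovalev and J. Onninen,
\emph{The Hopf-Laplace equation: harmonicity and regularity}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) \textbf{13} (2014); arXiv:1011.5934.

\bibitem{Du} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge
University Press, 2004.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev and J. Onninen,
\emph{Existence of energy-minimal diffeomorphisms between doubly connected
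domains}, Invent. Math. \textbf{186} (2011); arXiv:1008.0652.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Lipschitz
regularity for inner-variational equations}, Duke Math. J. \textbf{162}
(2013); arXiv:1109.0720.

\bibitem{IOfree} T. Iwaniec and J. Onninen, \emph{$n$-Harmonic mappings
between annuli: the art of integrating free Lagrangians}, Mem. Amer. Math.
Soc. \textbf{218} (2012).

\bibitem{IOHopf} T. Iwaniec and J. Onninen, \emph{Mappings of least Dirichlet
energy and their Hopf differentials}, Arch. Ration. Mech. Anal. \textbf{209}
(2013); arXiv:1202.1017.

\bibitem{IOmono} T. Iwaniec and J. Onninen, \emph{Monotone Sobolev mappings
of planar domains and surfaces}, Arch. Ration. Mech. Anal. \textbf{219}
(2016); arXiv:1505.06439.

\bibitem{IOsimply} T. Iwaniec and J. Onninen, \emph{Rad\'o-Kneser-Choquet
theorem for simply connected domains ($p$-harmonic setting)}, Trans. Amer.
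Math. Soc. \textbf{371} (2019), 2307--2341.

\bibitem{IO} T. Iwaniec and J. Onninen, \emph{Monotone Hopf-harmonics}, Arch.
Ration. Mech. Anal. \textbf{237} (2020); arXiv:1812.02811.

\bibitem{IODir} T. Iwaniec and J. Onninen, \emph{The Dirichlet principle for
inner variations}, arXiv:2004.00782.

\bibitem{KKO} I. Kangasniemi, A. Koski and J. Onninen, \emph{Analytic
characterization of monotone Hopf-harmonics}, arXiv:2108.00258.

\bibitem{KNPS} L. Katzarkov, A. Noll, P. Pandit and C. Simpson,
\emph{Harmonic maps to buildings and singular perturbation theory},
arXiv:1311.7101.

\bibitem{KO} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions},
arXiv:1812.02085.

\bibitem{MS} A. Marden and K. Strebel, \emph{The heights theorem for
quadratic differentials on Riemann surfaces}, Acta Math. \textbf{153} (1984).

\bibitem{RS} E. Reich and K. Strebel, \emph{Extremal quasiconformal mappings
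with given boundary values}, in: Contributions to analysis, Academic Press,
1974.

\bibitem{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{Tu} P. Tukia, \emph{The planar Sch\"onflies theorem for Lipschitz
maps}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980).

\bibitem{Wh} G. T. Whyburn, \emph{Analytic topology}, American Mathematical
Society, 1942.

\end{thebibliography}

\end{document}
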